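# The low Mach number limit with a non-decaying force: large data and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi proved a global-in-time low Mach number limit for the compressible Navier–Stokes equations in $\mathbb R^3$ with a small stationary force and small ill-prepared data. We extend the limit to large data and to forces that are merely bounded in time. We also show that the solenoidal velocity converges at the rate $\varepsilon\log(1/\varepsilon)$, uniformly in time, and that this rate is optimal in Deguchi's class of data. Under a mild additional condition the optimal rate is $\varepsilon$.

## 1. Introduction

Normalize the far-field density and the smooth pressure law by $\rho_\infty=P'(1)=1$. With $\rho=1+\varepsilon a$ and $V=(a,v)$, the equations in $\mathbb R^3$ are

$$
\begin{aligned}
&\partial_ta+v\cdot\nabla a+\varepsilon^{-1}\rho\operatorname{div}v=0,\\
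&\partial_tv+v\cdot\nabla v+\varepsilon^{-1}h(\rho)\nabla a-\rho^{-1}\mathcal Av=F,\qquad V(0)=V_0=(a_0,v_0).
\end{aligned}\tag{1.1}
$$

Here $h(\rho)=P'(\rho)/\rho$ and $\mathcal A=\mu\Delta+(\mu+\mu')\nabla\operatorname{div}$, with $\mu>0$ and $\nu=2\mu+\mu'>0$. Let $\mathbb P$ be the Helmholtz projection and $\mathbb Q=I-\mathbb P$. The limit problem is

$$
\partial_tu-\mu\Delta u+\mathbb P\operatorname{div}(u\otimes u)=\mathbb PF,\qquad u(0)=u_0=\mathbb Pv_0.\tag{1.2}
$$

We write $\Delta_j$ for the homogeneous dyadic blocks and set

$$
B^s=\dot B^s_{2,\infty},\qquad X^k=B^{1/2}\cap\dot H^k,\qquad \mathcal F^k=B^{-3/2}\cap\dot H^{k-1},
$$

$$
\sigma=\tfrac12+\tfrac2r,\qquad \kappa=\min\{\tfrac1r,\tfrac12-\tfrac1p\}.
$$

### Known results

The best result I know for (1.1) with a non-decaying force is Deguchi's [De, Theorems 1.1 and 1.2]. Suppose that $F=F(x)$ is small in $\mathcal F^4$ and $V_0$ is small in $X^4$. Then there are stationary solutions $V^*=(a^*,v^*)$ and $u^*$ with $\|v^*-u^*\|_{B^{1/2}}\lesssim\varepsilon$, the solution $V$ is global, and

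$$
\big\|\big(a-a^*,\ \mathbb Q(v-v^*),\ \mathbb P(v-v^*)-(u-u^*)\big)\big\|_{L^r(0,\infty;\dot B^s_{p,1})}\lesssim\varepsilon^\kappa\tag{1.3}
$$

for $p,r>2$ and $\sigma<s<3/p$. In this range $\kappa<1/5$, and for $r=\infty$ the estimate gives no convergence. Ni, Wang, Zhang and Zhang [NWZZ] obtained the same rate for small solutions of the Korteweg system. With capillarity they also obtained a stationary error $O(\varepsilon^2)$.

Around the rest state, Danchin [Da] and Fujii [F] treated large data whenever $u$ is global. They need less regularity than we do. Their results do not cover non-decaying forces, and their three-dimensional rates are $\varepsilon^\theta$ with $\theta<1/2$. For the Euler equations on finite time intervals, Cheng [C1, C2] obtained improved rates for the solenoidal part by time averaging.

### Results

Fix an integer $k\ge3$. Call $(V_0,F)$ **$(K,\eta)$-admissible**, where $K\geq 1$, if (1.2) has a global strong solution and

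$$
\|V_0\|_{X^k}+\|F\|_{L^\infty(0,\infty;\mathcal F^k)}+\|u\|_{L^\infty(0,\infty;X^k)}\le K,\qquad \sup_{t\ge K}\|u(t)\|_{B^{1/2}}\le\eta .
$$

The number $K$ may be arbitrarily large, and the data may depend on $\varepsilon$.

**Proposition 1.** For each $\eta>0$ there is $\eta'>0$ with the following property. Let $V_0\in X^k$, $F\in L^\infty\mathcal F^k$ and $\|\mathbb PF\|_{L^\infty B^{-3/2}}\le\eta'$.

(a) If $\|u_0\|_{B^{1/2}}\le\eta'$, then $(V_0,F)$ is $(K,\eta)$-admissible, with $K$ depending only on a bound for $\|V_0\|_{X^k}+\|F\|_{L^\infty\mathcal F^k}$.

(b) If $u$ is global and $\limsup_{j\to-\infty}2^{j/2}\|\Delta_ju_0\|_2\le\eta'$, then $(V_0,F)$ is $(K,\eta)$-admissible for some $K$.

The limsup in (b) vanishes for every $u_0\in\dot H^{1/2}$, whatever its size.

Put $\ell=\log(1/\varepsilon)$ in general, and $\ell=1$ if

$$
\mathbb QF\text{ is independent of }t\quad\text{and}\quad\|(a_0,\mathbb Qv_0)\|_{\dot B^{1/2}_{2,1}}\le K.\tag{H}
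$$

**Theorem A.** There is $\eta_\infty=\eta_\infty(\mu)>0$ such that, for every $K$, every $(K,\eta_\infty)$-admissible pair and all $\varepsilon\le\varepsilon_0(K)$, problem (1.1) has a unique global strong solution. It satisfies $\|V\|_{L^\infty X^k}\le C_K$ and

$$
\sup_{t\ge0}\|\mathbb Pv(t)-u(t)\|_{B^s}\le C_{K,s}\,\varepsilon\ell\qquad(\tfrac12\le s<2),\tag{1.4}
$$

$$
\sup_{t\ge0}\|(a,\mathbb Qv)\|_{L^r(t,t+1;L^\infty)}\le C_{K,r}\,\varepsilon^{1/r}\qquad(2<r<\infty).\tag{1.5}
$$

In particular, $|\mathbb Pv-u|\le C_K\varepsilon\ell$ on $[0,\infty)\times\mathbb R^3$.

**Theorem B.** Let $k=4$ and $2<r<\infty$. There is $\eta_r\in(0,\eta_\infty]$, independent of $K$, with the following property. Suppose $F=F(x)$, the pair $(V_0,F)$ is $(K,\eta_r)$-admissible, and $\varepsilon\le\varepsilon_0(K,r)$. Then (1.1) and (1.2) have stationary solutions $V^*$ and $u^*$, bounded by $C_K$ in $X^4$, with

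$$
\|\rho^*-1\|_{B^{-1/2}\cap\dot H^3}+\|v^*-u^*\|_{X^2}\le C\varepsilon^2.\tag{1.6}
$$

They are unique subject to this $X^4$ bound and $\|\mathbb Pv^*\|_{B^{1/2}},\|u^*\|_{B^{1/2}}\le2\eta_r$. For $2\le p\le\infty$ and $\tilde s=s+\frac32-\frac3p$,

$$
\|\mathbb P(v-v^*)-(u-u^*)\|_{L^r(0,\infty;\dot B^s_{p,1})}\le C\varepsilon\ell\qquad\text{if }\sigma<\tilde s<2,\tag{1.7}
$$

$$
\|(a-a^*,\mathbb Q(v-v^*))\|_{L^r(0,\infty;\dot B^s_{p,1})}\le C\varepsilon^\kappa\qquad\text{if }\sigma<\tilde s+\kappa<2.\tag{1.8}
$$

The constants depend on $K$ and the exponents.

**Theorem C.** Let $F=0$. There are arbitrarily small data $V_0\in X^4$, independent of $\varepsilon$, and a Schwartz field $\psi$ with spectrum in an annulus, such that for some $c>0$ and all small $\varepsilon$,

$$
\int_0^1|\langle\mathbb Pv-u,\psi\rangle|\,dt\ge c\,\varepsilon\log(1/\varepsilon).
$$

There are also arbitrarily small Schwartz data for which this integral is at least $c\varepsilon$. Hence the rates in (1.4) and (1.7) are optimal for all exponents, both with and without (H).

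### What is new

- **Large data.** The density fluctuation, the potential parts of $v_0$ and $F$, and all higher norms may be arbitrarily large. So may $\mathbb Pv_0$, under the conditions of Proposition 1(b).
- **General forces.** Theorem A allows any bounded time dependence, including periodic and almost periodic forces.
- **The sharp rate.** The solenoidal rate in (1.3) improves from $\varepsilon^\kappa$, $\kappa<1/5$, to $\varepsilon\ell$. It also holds uniformly in time.
- **The stationary error** improves from $\varepsilon$ to $\varepsilon^2$, without capillarity.

For each fixed $r<\infty$, Deguchi's hypotheses imply ours by Proposition 1(a), and the ranges in (1.7) and (1.8) contain his. The formula for the acoustic exponent $\kappa$ is unchanged. I do not claim that $\eta_r$ is uniform in $r$, whereas [De] states its threshold independently of the exponents.

The proof builds on several known ideas:

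- acoustic Strichartz estimates [DG, Da], and their combination with viscous damping [De];
- critical norms that are only bounded in time [Y];
- integration by parts in time in the vortical–acoustic interaction [C1, C2]. A related correction for a Coriolis term appears in [LLLY].

There are two additional ingredients. Strichartz estimates on parabolic time intervals make large acoustic waves perturbative without any time decay. A frequency-truncated integration by parts then identifies the logarithm.

## 2. Preliminaries

Constants $C$ depend only on $\mu,\mu',P,k$ and the exponents. Constants $C_M$ may also depend on a bound $M\ge K$. We write $o(1)$ for a quantity that tends to zero with $\varepsilon$ for fixed $M$, uniformly in the solution and in the time interval $[0,T]$.

**Local theory.** A strong solution satisfies $V-V_0\in C([0,T];H^k)$ and $\nabla v\in L^2(0,T;H^k)$, and similarly for $u$. We use the classical local theorem for hyperbolic–parabolic systems [MN, K] in the following form. If $V_0\in X^k$, $F\in L^\infty H^{k-1}$ and $\varepsilon\|V_0\|_{X^k}$ is small, a unique strong solution exists for a time depending only on $\varepsilon$ and these norms. The corresponding statement holds for (1.2).

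This theorem is usually stated for $H^k$ data. Its iteration applies equally to the unknown $V-\sum_{j<0}\Delta_jV_0\in H^k$. Indeed, the subtracted function is bounded with gradient in $H^\infty$, and every term on the left of (1.1) contains a derivative of $V$.

**Products.** For $n\ge2$, Bernstein's inequality and Leibniz's rule give $X^n\subset L^p$ for $3<p\le\infty$, and

$$
\nabla X^n\subset H^{n-1},\qquad X^n\cdot X^n\subset H^n\subset X^n,\qquad X^n\cdot H^m\subset H^m\quad(0\le m\le n).
$$

For smooth $\Phi$ and small $\varepsilon\|a\|_{X^n}$, we have $\|\Phi(\varepsilon a)-\Phi(0)\|_{X^n}\le C\varepsilon\|a\|_{X^n}$.

For $2<r\le\infty$ set

$$
\|f\|_{r,s}=\sup_j2^{js}\|\Delta_jf\|_{L^r(0,T;L^2)}.
$$

Bernstein's inequality gives

$$
\|\Delta_j(\Delta_if\,\Delta_lg)\|_2\le C2^{\frac32\min(i,j,l)}\|\Delta_if\|_2\|\Delta_lg\|_2.\tag{2.1}
$$

The left side vanishes unless the two largest indices are within a fixed distance of each other. Summing yields

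$$
\|fg\|_{r,s_1+s_2-3/2}\le C\|f\|_{\infty,s_1}\|g\|_{r,s_2}\qquad(s_1,s_2<\tfrac32,\ s_1+s_2>0),\tag{2.2}
$$

$$
\|fg\|_{r,s}\le C\|f\|_{L^\infty X^2}\|g\|_{r,s}\qquad(-\tfrac32\le s<\tfrac32).\tag{2.3}
$$

The endpoint in (2.3) uses $\sum_i2^{3i/2}\|\Delta_if\|_{L^\infty L^2}\le C\|f\|_{L^\infty X^2}$. Interpolating these two estimates gives

$$
\|fg\|_{r,s-1}\le C\|f\|_{L^\infty X^2}\|g\|_{r,\max(\sigma,s-1)}\qquad(\sigma\le s<2).\tag{2.4}
$$

For a single block and $-\frac32\le s\le0$,

$$
\|\phi\,\Delta_lg\|_{r,s}\le C2^{ls}\|\Delta_lg\|_{L^rL^2}\big(\|\phi\|_{L^\infty_{t,x}}+\|\phi\|_{\infty,3/2}\big).\tag{2.5}
$$

To see this, use the $L^2$ bound for output frequencies $\gtrsim2^l$, and (2.1) for the lower ones.

**Linear estimates.** Let $S(t)$ be either $e^{\mu t\Delta}$ or $e^{\nu t\Delta/2}e^{it|\nabla|/\varepsilon}$, and let $\mathcal Dg=\int_0^tS(t-\tau)g(\tau)\,d\tau$. On the $j$-th block, $S(t)$ has $L^2$ norm at most $e^{-c4^jt}$. Hence

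$$
\|S(t)f\|_{r,s}\le C\|f\|_{B^{s-2/r}},\qquad\|\mathcal Dg\|_{r,s}\le C\|g\|_{r,s-2}.\tag{2.6}
$$

We also use the standard wave estimates [BCD, Chapter 8]. For $2\le p\le\infty$, and for $\gamma>2$ with $1/\gamma+1/p\le1/2$,

$$
\begin{aligned}
\|e^{it|\nabla|/\varepsilon}\Delta_jf\|_p&\le C(\varepsilon4^j/|t|)^{1-2/p}\|\Delta_jf\|_{p'},\\
\|e^{it|\nabla|/\varepsilon}\Delta_jf\|_{L^\gamma(\mathbb R;L^p)}&\le C\varepsilon^{1/\gamma}2^{j(3/2-3/p-1/\gamma)}\|\Delta_jf\|_2.
\end{aligned}\tag{2.7}
$$

On the $j$-th block, and in every $L^p$, the heat flow decays like $Ce^{-c4^jt}$ and smooth homogeneous multipliers of degree zero are bounded.

## 3. The acoustic part

In Sections 3–5, $V$ is a strong solution on $[0,T]$ with

$$
\|V\|_{L^\infty X^k}\le M,\qquad\|F\|_{L^\infty\mathcal F^k}\le M,\tag{3.1}
$$

and $\varepsilon$ is small depending on $M$. Set

$$
m=\rho v,\qquad q=\mathbb Qm,\qquad z=\mathbb Pv,\qquad U=(a,\mathbb Qv).
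$$

Expand
$$
\varepsilon^{-2}(P(\rho)-P(1))=\varepsilon^{-1}a+\tfrac12P''(1)a^2+\varepsilon a^3\pi(\varepsilon a),
$$
with $\pi$ smooth. Let $\mathcal B$ be the symmetric bilinear map with $\mathcal B(V,V)=v\otimes v+\frac12P''(1)a^2I$. Then

$$
\begin{gathered}
\partial_ta+\varepsilon^{-1}\operatorname{div}m=0,\qquad\partial_tm-\mathcal Am+\varepsilon^{-1}\nabla a=G,\\
G=F-\operatorname{div}\mathcal B(V,V)+\varepsilon G_1,\\
G_1=aF-\operatorname{div}\big(av\otimes v+a^3\pi(\varepsilon a)I\big)-\mathcal A(av).
\end{gathered}\tag{3.2}
$$

By Section 2, $G$ and $G_1$ are bounded by $C_M$ in $L^\infty(B^{-3/2}\cap H^{k-2})$.

Define $Z=a+i\big(|\nabla|^{-1}\operatorname{div}m-\frac{\varepsilon\nu}2|\nabla|a\big)$. Direct substitution in (3.2) gives

$$
\Big(\partial_t-\frac\nu2\Delta-\frac i\varepsilon|\nabla|\Big)Z=i\Theta,\qquad\Theta=|\nabla|^{-1}\operatorname{div}G-\frac{\varepsilon\nu^2}4|\nabla|^3a.\tag{3.3}
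$$

With $\mathcal RZ=(\operatorname{Re}Z,-\nabla|\nabla|^{-1}\operatorname{Im}Z)$, we recover

$$
(a,q)=\mathcal RZ-\varepsilon\big(0,\tfrac\nu2\nabla a\big),\qquad U=(a,q)-\varepsilon\big(0,\mathbb Q(av)\big).\tag{3.4}
$$

In particular, for $\frac12\le s\le2$,

$$
\|Z\|_{\infty,s}+\|\Theta\|_{\infty,s-2}\le C_M,\qquad\|U-\mathcal RZ\|_{L^\infty H^2}\le C_M\varepsilon.\tag{3.5}
$$

**Lemma 2.** Let $2<r<\infty$, $2\le p\le\infty$ and $\lambda_j=(\varepsilon2^j)^\kappa2^{j(3/2-3/p)}$. Let $Z$ solve the linear equation in (3.3) with an arbitrary source $\Theta$. On an interval $I$ with left endpoint $t_0$ and $|I|\le4^{-j}$,

$$
\|\Delta_jZ\|_{L^r(I;L^p)}\le C\lambda_j4^{-j/r}\big(\|\Delta_jZ(t_0)\|_2+\|\Delta_j\Theta\|_{L^1(I;L^2)}\big).\tag{3.6}
$$

On the whole interval,

$$
\|\Delta_jZ\|_{L^r(0,T;L^p)}\le C\lambda_j\big(4^{-j/r}\|\Delta_jZ(0)\|_2+4^{-j}\|\Delta_j\Theta\|_{L^rL^2}\big).\tag{3.7}
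$$

*Proof.* Apply (2.7) with $1/\gamma=\kappa$. Hölder's inequality on $I$ contributes the factor $4^{-j(1/r-\kappa)}$. Minkowski's inequality in Duhamel's formula then gives (3.6).

Now partition $[0,T]$ into intervals $I_n$ with left endpoints $n4^{-j}$. Put $\zeta_n=\|\Delta_jZ(n4^{-j})\|_2$ and $\theta_n=\|\Delta_j\Theta\|_{L^1(I_n;L^2)}$. Since $\zeta_{n+1}\le e^{-c}\zeta_n+\theta_n$, we have $\|\zeta\|_{\ell^r}\le C(\zeta_0+\|\theta\|_{\ell^r})$. Also $\|\theta\|_{\ell^r}\le4^{-j(1-1/r)}\|\Delta_j\Theta\|_{L^rL^2}$. Summing (3.6) in $\ell^r$ gives (3.7). ∎

By (3.5) and (3.6),

$$
\|\Delta_jZ\|_{L^r(I;L^\infty)}\le C_M\varepsilon^{1/r}2^{j(3/2-1/r-s)}\qquad(|I|\le4^{-j},\ \tfrac12\le s\le2).\tag{3.8}
$$

Now let $|I|\le1$. For $j\le0$ take $s=\frac12$. For $j>0$ take $s=2$ and cover $I$ by $4^j$ intervals. This gives

$$
\|\Delta_jZ\|_{L^r(I;L^\infty)}\le C_M\varepsilon^{1/r}\min\{2^{j(1-1/r)},2^{-j(1/2-1/r)}\},\qquad\|U\|_{L^r(I;L^\infty)}\le C_M\varepsilon^{1/r}.\tag{3.9}
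$$

The next lemma shows that $U$ acts as a small coefficient for all time.

**Lemma 3.** For $2<r\le\infty$, $\ \|\mathcal D\nabla(fU)\|_{r,\sigma}\le o(1)\|f\|_{r,\sigma}$.

*Proof.* By (3.5), (2.2) and (2.6), we may replace $U$ by $\mathcal RZ$. Put $f_i=\Delta_if$, $Z_l=\Delta_l\mathcal RZ$, and

$$
c_{ijl}=2^{j\sigma}\|\Delta_j\mathcal D\nabla(f_iZ_l)\|_{L^rL^2}.
$$

By (2.1), $c_{ijl}$ is at most $C_M\|f\|_{r,\sigma}$ times

$$
2^{(i-j)(3/2-\sigma)},\qquad 2^{l-j},\qquad\text{or}\qquad 2^{(j-i)(\sigma+1/2)},
$$

according as $i$, $l$ or $j$ is the smallest index. In each case the other two indices are comparable. So the terms with $|i-j|+|l-j|>n$ contribute at most $C_M2^{-\beta n}\|f\|_{r,\sigma}$, for some $\beta=\beta(r)>0$.

For the remaining terms let $\chi_j(t)=4^je^{-c4^jt}\mathbf 1_{t>0}$. By Cauchy–Schwarz,

$$
\|\Delta_j\mathcal D\nabla(f_iZ_l)(t)\|_2\le C2^{-j}\big(\chi_j*\|f_i\|_2^2\big)^{1/2}\big(\chi_j*\|Z_l\|_\infty^2\big)^{1/2}.
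$$

Apply (3.8), with time exponent $4$ and $s=\frac34$, on consecutive intervals of length $4^{-l}$. This bounds the last factor by $C_{M,n}\varepsilon^{1/4}2^j$. Young's inequality in $L^{r/2}$ then gives $c_{ijl}\le C_{M,n}\varepsilon^{1/4}\|f\|_{r,\sigma}$. Choose first $n$ large and then $\varepsilon$ small. ∎

**Lemma 4.** If $\mathbb QF$ is independent of time, then

$$
2^{-l}\|\Delta_la\|_{L^\infty_{t,x}}\le C2^{l/2}\|\Delta_lU(0)\|_2+C_M2^{-|l|/16}.
$$

*Proof.* For $l>0$, use Bernstein's inequality and (3.1). For $l\le0$, we estimate each contribution to $2^{-l}\|\Delta_lZ(t)\|_\infty$ in Duhamel's formula.

The initial value contributes at most $C2^{l/2}(\|\Delta_lU(0)\|_2+C_M\varepsilon)$.

The source $|\nabla|^{-1}\operatorname{div}F$ is independent of time, and
$$
\Big|\int_0^te^{\tau(-\nu|\xi|^2/2+i|\xi|/\varepsilon)}d\tau\Big|\le\frac{2\varepsilon}{|\xi|}.
$$
It therefore contributes at most $C_M\varepsilon2^l$.

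The sources $\varepsilon\mathcal A(av)$ and $\varepsilon|\nabla|^3a$ are second-order operators applied to functions bounded in $L^\infty L^2$. They contribute at most $C_M2^{l/2}$.

For any other source $g$, integrate the dispersive estimate in (2.7) against $e^{-c4^lt}$ and use Bernstein's inequality. For $2\le p<\infty$ this gives

$$
2^{-l}\|\Delta_l\mathcal Dg\|_{L^\infty_{t,x}}\le C2^{l(1-5/p)}\|\Delta_lg\|_{L^\infty L^{p'}}.
$$

The remaining sources are $\varepsilon aF$ and the divergence of a tensor bounded pointwise by $C|V|^2$. Since $V\in L^\infty L^{16/5}$ and $F\in L^\infty L^2$, the product $aF$ is bounded in $L^{16/13}$ and the tensor is bounded in $L^{8/5}$. Taking $p=16/3$ and $p=8/3$ gives $C_M2^{l/16}$ and $C_M2^{l/8}$, respectively. ∎

## 4. The solenoidal part

Let $\Omega=\operatorname{curl}v$ and $w=z-u$. We use the identities $v\cdot\nabla v=\Omega\times v+\nabla|v|^2/2$ and $\mathbb Qv=q-\varepsilon\mathbb Q(av)$. Projecting (1.1) and subtracting (1.2) gives

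$$
\partial_tw-\mu\Delta w+\mathbb P\operatorname{div}(z\otimes w+w\otimes u)=-\mathbb P(\Omega\times q)+\varepsilon\mathbb PR,\qquad w(0)=0,\tag{4.1}
$$

where

$$
R=\Omega\times\mathbb Q(av)-\frac a\rho\mathcal Av,\qquad\|R\|_{B^{-3/2}\cap L^2}\le C_M\|a\|_{X^2}.\tag{4.2}
$$

The bound uses $L^1\subset B^{-3/2}$ for the first term and (2.3) for the second.

Choose the integer $N$ with $2^{-N}\le\varepsilon<2^{1-N}$, and put

$$
\Omega_j=\Delta_j\Omega,\qquad q_j^\flat=\sum_{l<j-N}\Delta_lq,\qquad\phi_j=\sum_{l\ge j-N}\Delta_l\nabla\Delta^{-1}a.
$$

The continuity equation gives $q=q_j^\flat-\varepsilon\partial_t\phi_j$ for every $j$. Therefore

$$
\Omega\times q=A_1-\varepsilon\partial_tA_2+\varepsilon A_3,\tag{4.3}
$$

where

$$
A_1=\sum_j\Omega_j\times q_j^\flat,\qquad A_2=\sum_j\Omega_j\times\phi_j,\qquad A_3=\sum_j\partial_t\Omega_j\times\phi_j.
$$

The series converge by the bounds below. For the heat flow,
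$$
\mathcal D\partial_tA_2=A_2-e^{\mu t\Delta}A_2(0)+\mu\mathcal D\Delta A_2.
$$
Thus (2.6) gives

$$
\|\mathcal D(\Omega\times q)\|_{r,s}\le C\|A_1\|_{r,s-2}+C\varepsilon\big(\|A_2\|_{r,s}+\|A_2(0)\|_{B^{s-2/r}}+\|A_3\|_{r,s-2}\big).\tag{4.4}
$$

**Lemma 5.** For $\frac12\le s<2$,

$$
\|A_1\|_{\infty,s-2}\le C_M\varepsilon,\qquad\|A_2\|_{L^\infty H^s}+\|A_3\|_{\infty,s-2}\le C_M\ell.
$$

*Proof.* By (3.1),

$$
\|\Omega_j\|_2\le C_M\min\{2^{j/2},2^{-2j}\}.\tag{4.5}
$$

Also $\|q_j^\flat\|_\infty\le C_M\varepsilon2^j$, and $\Omega_j\times q_j^\flat$ has spectrum in an annulus of size $2^j$. This proves the bound on $A_1$.

Next, $\|\Delta_l\nabla\Delta^{-1}a\|_\infty\le C_M\min\{1,2^{-l}\}$, so $\|\phi_j\|_\infty\le C_M(N+|j|)$. Under (H), Lemma 4 improves this to $C_M$. Moreover, $\nabla\phi_j$ is bounded in $X^3$. In both cases,

$$
\|\phi_j\|_{W^{2,\infty}}+\|\phi_j\|_{B^{3/2}}\le C_M\ell(1+|j|).\tag{4.6}
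$$

Hence $\|A_2\|_{H^s}\le C_M\ell\sum_j(1+|j|)\|\Omega_j\|_{H^s}\le C_M\ell$.

Finally, the vorticity equation

$$
\partial_t\Omega=\operatorname{curl}\big(F+\rho^{-1}\mathcal Av-v\cdot\nabla v\big)\tag{4.7}
$$

contains no singular term. By Section 2, the bracket is bounded in $B^{-1}\cap H^1$. Thus $\|\partial_t\Omega_j\|_2\le C_M\min\{2^{2j},1\}$. By (2.5) and (4.6),

$$
\|A_3\|_{\infty,s-2}\le C_M\ell\sum_j(1+|j|)2^{j(s-2)}\min\{2^{2j},1\}\le C_M\ell.\qquad∎
$$

**Lemma 6.** If $(V_0,F)$ is $(K,\eta_\infty)$-admissible, with $\eta_\infty=\eta_\infty(\mu)$ small, then $\|w\|_{\infty,s}\le C_M\varepsilon\ell$ for $\frac12\le s<2$.

*Proof.* By (4.2), (4.4) and Lemma 5, the right side of (4.1) contributes at most $C_M\varepsilon\ell$ to $\|w\|_{\infty,s}$.

Let $\omega(t)=\sup_{\tau\le t}\|w(\tau)\|_{B^{1/2}}$. This function is continuous and $\omega(0)=0$. Write $z=u+w$. For the products of $u$ and $w$ at times $\tau\le K$, use (2.3) and
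$$
\|e^{\mu t\Delta}\nabla f\|_{B^{1/2}}\le Ct^{-1/2}\|f\|_{B^{1/2}}.
$$
For all other products use (2.2) and (2.6). As long as $\omega\le\eta_\infty$,

$$
\|w(t)\|_{B^{1/2}}\le C_M\varepsilon\ell+C\eta_\infty\omega(t)+CK\int_0^{\min(t,K)}\frac{\omega(\tau)}{\sqrt{t-\tau}}\,d\tau.
$$

Fix $\eta_\infty$ with $C\eta_\infty\le\frac12$. On $[0,K]$ the integral is nondecreasing in $t$, so the singular Gronwall lemma gives $\omega\le C_M\varepsilon\ell$ there. For $t>K$ the integral is at most $2\sqrt K\,\omega(K)$, and the same bound follows. For small $\varepsilon$, continuity removes the assumption $\omega\le\eta_\infty$.

Now (2.4) and (2.6) give the bound for $s\le\frac32$. A second application gives it for $s<2$. ∎

## 5. High derivatives and the proof of Theorem A

We use the compensating functional of [MN, K] with a large coefficient. This is allowed because the functional carries a factor $\varepsilon$.

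**Lemma 7.** Let $3\le n\le k$. Let $Y=(b,y)$, with the regularity of a strong solution, satisfy

$$
\begin{aligned}
&\partial_tb+v\cdot\nabla b+\varepsilon^{-1}\rho\operatorname{div}y=f,\\
&\partial_ty+v\cdot\nabla y+\varepsilon^{-1}h(\rho)\nabla b-\rho^{-1}\mathcal Ay=g.
\end{aligned}
$$

For $\Lambda\ge1$ and $\varepsilon\le\varepsilon_0(M,\Lambda)$ there is a functional $E$ with $C^{-1}\|\nabla^nY\|_2^2\le E\le C\|\nabla^nY\|_2^2$ and

$$
E'+\Lambda E\le C\Gamma\|\nabla^nY\|_2+C\|\nabla^{n-1}g\|_2^2+C_\Lambda\|\nabla^2Y\|_2^2,
$$

where

$$
\Gamma=\|\nabla V\|_\infty\|\nabla^nY\|_2+\|\nabla^nV\|_2\|\nabla Y\|_\infty+\|\nabla^{n-1}f\|_{H^1}.
$$

Neither $C$ nor $C_\Lambda$ depends on $M$, and $C$ does not depend on $\Lambda$.

*Proof.* The computations below are justified by Friedrichs mollification. Put

$$
E_0=\sum_{|\alpha|=n}\int\big(h|\partial^\alpha b|^2+\rho|\partial^\alpha y|^2\big),\qquad J=\sum_{|\alpha|=n-1}\int\partial^\alpha y\cdot\nabla\partial^\alpha b,
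$$

$$
D^2=\|\nabla^{n+1}y\|_2^2+\|\nabla^nb\|_2^2+\|\nabla^2Y\|_2^2.
$$

Apply $\partial^\alpha$ with $|\alpha|=n$, and test with $(h\partial^\alpha b,\rho\partial^\alpha y)$. Since $\rho h=P'$, the singular terms combine to

$$
\varepsilon^{-1}\int P'(\rho)\operatorname{div}(\partial^\alpha b\,\partial^\alpha y)=-\int P''(\rho)\,\partial^\alpha b\,\nabla a\cdot\partial^\alpha y.
$$

The weights satisfy $\partial_t\rho+\operatorname{div}(\rho v)=0$ and $\partial_th+\operatorname{div}(hv)=(h-\rho h')\operatorname{div}v$. Moser's inequality

$$
\|[\partial^\alpha,\varphi]\psi\|_2\le C\big(\|\nabla\varphi\|_\infty\|\nabla^{n-1}\psi\|_2+\|\nabla^n\varphi\|_2\|\psi\|_\infty\big)
$$

bounds the commutators with $v$, $\rho/\varepsilon$ and $h/\varepsilon$ by $C\Gamma$. The commutator $[\partial^\alpha,\rho^{-1}]\mathcal Ay$ has $L^2$ norm at most $C_M\varepsilon D$. Integrating by parts once in the term containing $g$, we get

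$$
E_0'+c\|\nabla^{n+1}y\|_2^2\le C\Gamma\|\nabla^nY\|_2+C\|\nabla^{n-1}g\|_2D+C_M\varepsilon D^2.
$$

Next write the system as $\varepsilon\partial_tb+\operatorname{div}y=\varepsilon f_1$ and $\varepsilon\partial_ty+\nabla b=\varepsilon g_1$. Then $\|\nabla^{n-1}(f_1-f,g_1-g)\|_2\le C_MD$, so

$$
\varepsilon J'+c\|\nabla^nb\|_2^2\le C\|\nabla^ny\|_2^2+C_M\varepsilon D^2+C\varepsilon\big(\Gamma+\|\nabla^{n-1}g\|_2\big)\|\nabla^nY\|_2.
$$

Take $E=E_0+C_0\Lambda\varepsilon J$, with $C_0$ a large fixed constant, and add the two inequalities. Interpolation gives

$$
C\Lambda\|\nabla^ny\|_2^2\le\tfrac c4\|\nabla^{n+1}y\|_2^2+C_\Lambda\|\nabla^2y\|_2^2.
$$

The terms containing $D$ are handled by Young's inequality and by taking $\varepsilon\Lambda C_M$ small. ∎

**Proof of Theorem A.** Assume (3.1). We show that $\|V\|_{L^\infty X^k}\le M_0(K)$ for $\varepsilon\le\varepsilon_0(M)$, with $M_0$ independent of $M$ and $T$.

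By Lemma 6, $\|z\|_{\infty,1/2}\le K+o(1)$. Since $V=(0,z)+U$,

$$
\mathcal B(V,V)=z\otimes z+\mathcal B\big(U,V+(0,z)\big).
$$

Apply (2.6) to (3.3), using (2.2) for the first term and Lemma 3 for the second. This gives $\|Z\|_{\infty,1/2}\le C(K+K^2)+o(1)$. Hence

$$
\|V\|_{\infty,1/2}\le C_K.\tag{5.1}
$$

Next use $\|\nabla f\|_\infty\le C\|f\|_\infty^{1/3}\|\nabla^3f\|_2^{2/3}$ for $f=w$ and $f=U$. By Lemma 6 and (3.9),

$$
\int_I\|\nabla V\|_\infty\,dt\le CK+o(1)\qquad(|I|\le1).\tag{5.2}
$$

Apply Lemma 7 with $Y=V$, $n=k$, $f=0$ and $g=F$. Interpolating $\|\nabla^2V\|_2$ between (5.1) and $E^{1/2}$ gives

$$
E'\le\big(C\|\nabla V\|_\infty+1-\Lambda\big)E+C_{K,\Lambda}.
$$

By (5.2), we can choose $\Lambda=\Lambda(K)$ so that the integral of the bracket over any $[\tau,t]$ is at most $C_K-(t-\tau)$. Gronwall's lemma gives $E\le C_K$. Together with (5.1), this is the required bound $M_0(K)$, and we may assume $M_0\ge K$.

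Take $M=2M_0$. By continuity and the local theory, the solution is global and (3.1) holds for every $T$. Lemma 6 gives (1.4), and (3.9) gives (1.5). ∎

## 6. Stationary forces: proof of Theorem B

Let $k=4$ and $2<r<\infty$, so that $\frac12<\sigma<\frac32$. Set

$$
[Y]=\|Y\|_{r,\sigma}+\|\nabla^3Y\|_{L^rL^2}.
$$

This quantity controls $\|Y\|_{L^rW^{1,\infty}}$ and $\|\nabla^2Y\|_{L^rH^1}$. Let $f$ be bounded in $L^\infty X^3$ and $g$ in $L^\infty(B^{-1/2}\cap H^1)$. Then (2.2), (2.3) and Leibniz's rule give

$$
\begin{gathered}
{}[fY]+\|fY\|_{r,\sigma-1}\lesssim[Y],\\
\|gY\|_{r,s}+\|f\nabla Y\|_{r,s}+\|f\nabla^2Y\|_{r,s}\lesssim[Y]\qquad(\sigma-2\le s\le1).
\end{gathered}\tag{6.1}
$$

For $f\nabla Y$, write it as $\nabla(fY)-Y\nabla f$.

**Lemma 8.** Let $V$ and $\bar V$ be global solutions with the same force, both satisfying (3.1). Suppose that $\|z(t)\|_{B^{1/2}},\|\bar z(t)\|_{B^{1/2}}\le2\eta_r$ for $t\ge K$. If $\eta_r$ is small, independently of $M$, and $\varepsilon\le\varepsilon_0(M,r)$, then $[V-\bar V]\le C_M$ on $(0,\infty)$.

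*Proof.* Work on a finite interval $[0,T]$, where all norms are finite. Denote differences by $\delta$, and put $Y=(b,y)=\delta V$. Lemma 7 applies with $n=3$ and

$$
f=-y\cdot\nabla\bar a-b\operatorname{div}\bar v,\qquad g=-y\cdot\nabla\bar v-\varepsilon^{-1}(\delta h)\nabla\bar a+\delta(\rho^{-1})\mathcal A\bar v.
$$

Leibniz's rule gives $\|f\|_{H^3}+\|g\|_{H^2}\le C_M(\|Y\|_\infty+\|\nabla^2Y\|_{H^1})$. Choosing $\Lambda=\Lambda(M)$ large, we obtain

$$
E'+E\le C_M\big(\|Y\|_\infty^2+\|\nabla^2Y\|_2^2\big).
$$

Integrate, take the $L^{r/2}$ norm in time, and interpolate the right side between the two parts of $[Y]$. The result is

$$
[Y]\le C_M(1+\|Y\|_{r,\sigma}).\tag{6.2}
$$

The difference $\delta G_1$ consists of $bF$ and of first and second derivatives of products of $Y$ with functions bounded in $L^\infty X^4$. Also $\delta\mathcal B(V,V)=\mathcal B(V+\bar V,Y)$. By (6.1),

$$
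\|\delta G_1\|_{r,s}+\||\nabla|^3b\|_{r,s}+\|\delta\Theta\|_{r,s}\le C_M[Y]\qquad(\sigma-2\le s\le0).\tag{6.3}
$$

Moreover, $(\partial_t-\mu\Delta)\mathbb P\delta m=\mathbb P\delta G$ and

$$
Y=(0,\mathbb P\delta m)+\mathcal R\delta Z-\varepsilon\big(0,\tfrac\nu2\nabla b+\delta(av)\big).
$$

Apply (2.6) to $\mathbb P\delta m$ and $\delta Z$, and split $V+\bar V=(0,z+\bar z)+U+\bar U$. Lemma 3 handles $U$ and $\bar U$. By (2.2), the coefficient $z+\bar z$ contributes at most $C_M$ from times $t\le K$, and at most $C\eta_r\|Y\|_{r,\sigma}$ from later times. Therefore

$$
\|Y\|_{r,\sigma}\le C_M+C\eta_r\|Y\|_{r,\sigma}+o(1)[Y].
$$

Take $C\eta_r\le\frac12$, use (6.2), and let $T\to\infty$. ∎

We now prove Theorem B. Let $V$ and $M=M(K)$ be as in Theorem A. In the rest of this section, constants may depend on $K$, except for those multiplying $\eta_r$.

**Step 1: the stationary solutions.** We obtain them from stability, in the spirit of Valli [V]. By (1.4), Lemma 8 applies to $V$ and $V(\cdot+\tau)$ for every $\tau>0$. Likewise, (2.2) and (2.6) give
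$$
\|u(\cdot+\tau)-u\|_{r,\sigma}\le C_K+C\eta_r\|u(\cdot+\tau)-u\|_{r,\sigma}
$$
on every finite interval. Hence every dyadic block of $(V,u)(\cdot+\tau)-(V,u)$ belongs to $L^r(0,\infty;L^2)$.

For fixed $\varepsilon$, the pair $(V,u)$ is bounded in $L^\infty X^4$ and its time derivative is bounded in $L^\infty H^2$. Along a sequence $t_n\to\infty$, the translates $(V,u)(\cdot+t_n)$ therefore converge locally uniformly, together with two spatial derivatives. The limit solves (1.1) and (1.2).

By the integrability just proved, the limit is invariant under all time shifts. Call it $(V^*,u^*)$. It inherits the $X^4$ bounds and the smallness of the solenoidal parts. Lemma 8 now gives

$$
[Y]\le C,\qquad Y=(b,y)=V-V^*.\tag{6.4}
$$

Lemma 8 also gives the uniqueness of $V^*$, since a time-independent $Y$ with $[Y]<\infty$ vanishes. The uniqueness of $u^*$ follows from (2.2).

**Step 2: proof of (1.6).** By (3.2), $q^*=0$ and $\nabla a^*=\varepsilon(\mathcal Am^*+G^*)$. Thus $\|a^*\|_{B^{-1/2}\cap\dot H^3}\le C\varepsilon$. It follows that $\mathbb Qv^*=-\varepsilon\mathbb Q(a^*v^*)$ is $O(\varepsilon^2)$ in $H^2$.

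The function $w^*=z^*-u^*$ solves the stationary form of (4.1). By (4.2), its right side $\varepsilon\mathbb PR^*$ is $O(\varepsilon^2)$ in $B^{-3/2}\cap L^2$. Smallness and (2.2) give $\|w^*\|_{B^{1/2}}\le C\varepsilon^2$. The equation also gives

$$
\|\nabla^2w^*\|_2\le C\big(\|w^*\|_\infty+\|\nabla w^*\|_2+\varepsilon^2\big).
$$

Interpolation yields $\|w^*\|_{X^2}\le C\varepsilon^2$, which proves (1.6).

**Step 3: proof of (1.8).** Apply (3.7) to $\delta Z=Z-Z^*$ and use (6.3) and (6.4):

$$
\|\Delta_j\delta Z\|_{L^rL^p}\le C(\varepsilon2^j)^\kappa2^{j(3/2-3/p)}\min\{2^{-j\sigma},2^{-2j}\}.\tag{6.5}
$$

After multiplication by $2^{js}$, this is summable when $\sigma<\tilde s+\kappa<2$. By (6.1), the differences of the correction terms in (3.4) are $O(\varepsilon)$ in $\|\cdot\|_{r,s'}$ for $\sigma-1\le s'\le2$. Since $\sigma-1<\tilde s<2$, they are $O(\varepsilon)$ in $L^r\dot B^s_{p,1}$. This proves (1.8).

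Taking $p=\infty$ in (6.5), and using $\|b\|_{r,3/2+1/r}\le C$ for the correction $\varepsilon\nabla b$, we also get

$$
\|\Delta_l(b,q)\|_{L^rL^\infty}\le C\varepsilon^{1/r}2^{l(1-1/r)}.\tag{6.6}
$$

**Step 4: the interaction term.** Let $\sigma\le s<2$. Since $\partial_ta=\partial_tb$, identity (4.3) remains true if $\phi_j$ is defined with $b$ in place of $a$. We make this replacement. The bound (4.6) is preserved, because $a^*$ is bounded in $\dot B^{1/2}_{2,1}\cap X^4$. By (6.6) and (6.4),

$$
\|q_j^\flat\|_{L^rL^\infty}\le C\varepsilon2^{j(1-1/r)},\qquad\|\phi_j\|_{L^rL^\infty}\le C2^{-j/r},\qquad\|\nabla\phi_j\|_{L^rW^{1,\infty}}\le C.
$$

Together with (4.5) and $1/r<1/2$, these bounds give

$$
\|A_1\|_{r,s-2}\le C\varepsilon,\qquad\|A_2\|_{L^rH^s}\le C\sum_j(1+2^{-j/r})\|\Omega_j\|_{L^\infty H^s}\le C.
$$

As in Lemma 5, $\|A_2(0)\|_{H^s}\le C\ell$.

Subtract the stationary equation from (4.7). Then (6.1) gives
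$$
\|\partial_t\Omega_j\|_{L^rL^2}\le C\min\{2^{j(3-\sigma)},1\}.
$$
By (2.5) and (4.6), $\|A_3\|_{r,s-2}\le C\ell$. Finally,

$$
R-R^*=\operatorname{curl}y\times\mathbb Q(av)+\Omega^*\times\mathbb Q\delta(av)-\frac a\rho\mathcal Ay-\frac b{\rho\rho^*}\mathcal Av^*
$$

is bounded in $\|\cdot\|_{r,s-2}$ by (6.1). Thus (4.4) yields

$$
\big\|\mathcal D\big(\Omega\times q-\varepsilon(R-R^*)\big)\big\|_{r,s}\le C\varepsilon\ell.\tag{6.7}
$$

**Step 5: proof of (1.7).** The function $\tilde w=w-w^*=\mathbb P(v-v^*)-(u-u^*)$ satisfies $\tilde w(0)=-w^*$ and

$$
\begin{aligned}
\partial_t\tilde w-\mu\Delta\tilde w&+\mathbb P\operatorname{div}\big(z\otimes\tilde w+\tilde w\otimes u+\mathbb Py\otimes w^*+w^*\otimes(\mathbb Py-\tilde w)\big)\\
&=-\mathbb P(\Omega\times q)+\varepsilon\mathbb P(R-R^*).
\end{aligned}
$$

On $[0,K]$, estimates (1.4) and (1.6) bound $\tilde w$ by $C\varepsilon\ell$ in $B^\sigma$. For $t\ge K$ the coefficients $z$ and $u$ are small. By (2.2), (2.6), (6.4) and (6.7), on every finite interval,

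$$
\|\tilde w\|_{r,\sigma}\le C_K\varepsilon\ell+(C\eta_r+C_K\varepsilon^2)\|\tilde w\|_{r,\sigma}.
$$

Absorb the last term. At most two applications of (2.4) and (2.6) then give $\|\tilde w\|_{r,s}\le C\varepsilon\ell$ for all $\sigma\le s<2$. Bernstein's inequality and summation over the blocks give (1.7). ∎

## 7. Optimality: proof of Theorem C

The construction makes each of about $\log_2(1/\varepsilon)$ dyadic sound waves displace the vortical flow by $\varepsilon e$, for one fixed vector $e$.

Choose real Schwartz functions $u_0$ and $\theta$ with spectrum in $\{1\le|\xi|\le2\}$, such that $u_0\ne0$, $\operatorname{div}u_0=0$ and $e=\nabla\theta(0)\ne0$. Both may be arbitrarily small. Let $v_0=u_0$ and $\psi=e\cdot\nabla u_0\ne0$. Since $\operatorname{curl}u_0\times e=\psi-\nabla(u_0\cdot e)$,

$$
\langle\operatorname{curl}u_0\times e,\psi\rangle=\|\psi\|_2^2.
$$

We consider two initial densities:

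$$
\text{(i)}\quad a_0=\sum_{l\le0}2^l(\Delta\theta)(2^lx),\qquad\qquad\text{(ii)}\quad a_0=2^{l_0}(\Delta\theta)(2^{l_0}x).
$$

The $l$-th summand has $L^2$ norm $C2^{-l/2}$, so both belong to $X^4$. The data are admissible by Proposition 1(a). In case (i) we take $\ell=\log(1/\varepsilon)$. In case (ii) condition (H) holds and $\ell=1$.

**The initial value of $A_2$.** Only finitely many $\Omega_j(0)$ are nonzero. For these $j$, in case (i),

$$
\phi_j(0,x)=\sum_{-N\le l\le0}(\nabla\theta)(2^lx)+O(1)=Ne+O(1+|x|).
$$

Thus $\langle A_2(0),\psi\rangle=N\|\psi\|_2^2+O(1)$.

In case (ii), for small $\varepsilon$ we have $A_2(0)=\operatorname{curl}u_0\times(\nabla\theta)(2^{l_0}x)$. Its pairing with $\psi$ tends to $\|\psi\|_2^2$ as $l_0\to-\infty$, and we fix $l_0$ sufficiently negative. In both cases,

$$
\langle A_2(0),\psi\rangle\ge c_0\ell\quad\text{for some }c_0>0.\tag{7.1}
$$

**The later values of $A_2$.** By (3.9) with $r=4$,

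$$
\|\Delta_l\nabla\Delta^{-1}a\|_{L^4(0,1;L^\infty)}\le C(\varepsilon2^{-l})^{1/4}.
$$

Hence $\|\phi_j\|_{L^4(0,1;L^\infty)}\le C2^{-j/4}$, and (4.5) gives $\|A_2\|_{L^4(0,1;L^2)}\le C$. In case (ii), Lemma 4 and dominated convergence give the stronger bound

$$
\sup_j\|\phi_j\|_{L^4(0,1;L^\infty)}\le C\sum_l\min\{2^{-|l|/16},(\varepsilon2^{-l})^{1/4}\}\longrightarrow0.
$$

So in both cases,

$$
\|A_2\|_{L^1(0,1;L^2)}=o(1)\,\ell.\tag{7.2}
$$

**Conclusion.** Test (4.1) with $\psi$, insert (4.3), and integrate in time. By (4.2) and Lemmas 5 and 6, every term other than $\partial_tw$ and $\varepsilon\partial_tA_2$ has pairing $O(\varepsilon\ell)$ with $\psi$. Therefore

$$
\langle w(t),\psi\rangle=\varepsilon\langle A_2(t)-A_2(0),\psi\rangle+O(t\varepsilon\ell).
$$

By (7.1) and (7.2), for $0<t_0\le1$,

$$
\int_0^{t_0}|\langle w,\psi\rangle|\,dt\ge\varepsilon\ell\big(c_0t_0-Ct_0^2-o(1)\big).
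$$

Fixing $t_0$ small proves both lower bounds.

Pairing with $\psi$ is continuous on every homogeneous Besov space. Since $V^*=0$ and $u^*=0$ when $F=0$, the optimality of (1.4) and (1.7) follows. ∎

## 8. Proof of Proposition 1

(a) By (2.2) and (2.6), $\|u\|_{\infty,1/2}\le C\eta'+C\|u\|_{\infty,1/2}^2$. By continuity, $\|u\|_{\infty,1/2}\le2C\eta'$ throughout the lifespan. Interpolation gives

$$
\|\nabla^k(u\otimes u)\|_2\le C\|u\|_\infty\|\nabla^ku\|_2\le C\|u\|_{B^{1/2}}\|\nabla^{k+1}u\|_2.
$$

Hence, for small $\eta'$,

$$
\frac d{dt}\|\nabla^ku\|_2^2+\mu\|\nabla^{k+1}u\|_2^2\le C\|\nabla^{k-1}F\|_2^2.
$$

Since $\|\nabla^ku\|_2^2\le\|\nabla^{k+1}u\|_2^2+C\|u\|_{B^{1/2}}^2$, the solution is bounded in $X^k$ and is therefore global. Decreasing $\eta'$ ensures $\|u\|_{\infty,1/2}\le\eta$.

(b) We use the splitting argument of [GIP], applied to forced flows in [BBIS]. Choose $J$ so negative that $u_{1,0}=\sum_{j<J}\Delta_ju_0$ has $B^{1/2}$ norm at most $2\eta'$. By the proof of (a), the solution $u_1$ with this initial value and force $F$ is global, and $\|u_1\|_{\infty,1/2}\le C\eta'$.

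The difference $u_2=u-u_1$ belongs to $C([0,\infty);H^k)$. Using $B^{1/2}\subset L^{3,\infty}$ and $\dot H^1\subset L^{6,2}$,

$$
\frac12\frac d{dt}\|u_2\|_2^2+\mu\|\nabla u_2\|_2^2=\int(u_2\cdot\nabla u_2)\cdot u_1\le C\eta'\|\nabla u_2\|_2^2.
$$

Thus $u_2\in L^\infty L^2\cap L^2\dot H^1\subset L^4(0,\infty;\dot H^{1/2})$. At some time $T_0$ we therefore have $\|u(T_0)\|_{B^{1/2}}\le C\eta'$. Apply the proof of (a) from time $T_0$, after decreasing $\eta'$ once more. On $[0,T_0]$, the solution is bounded in $X^k$ by continuity. ∎
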